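# The Existence of Causal Quantum Field Histories and the Imprint of Their Foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum fields and quantum geometrodynamics in the Bohm-de Broglie interpretation. Pinto-Neto and Santini showed that the bohmian constraints close for any quantum potential, and that the free ground state breaks Lorentz invariance of individual events. We strengthen both results. For every Hadamard state of a linear scalar field, on any Cauchy foliation of a globally hyperbolic spacetime, bohmian histories exist for all times, without cutoff, and obey the Born rule. Almost every history determines the foliation at every point, because its Sobolev wave front set is exactly the annihilator of the normal. Ensembles for different foliations are therefore mutually singular, whatever the states. The same holds for all finite-energy states of the massive free field in Minkowski spacetime. We also prove uniqueness for a dense set of states in inertial frames, and almost sure failure of path independence. In geometrodynamics, a spacetime that is bohmian for four independent foliations obeys classical Einstein equations with a modified potential.

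PACS numbers: 03.65.Ta, 03.70.+k, 04.62.+v, 04.60.Ds

## I. INTRODUCTION

A quantum theory of the Universe cannot appeal to an external observer. This is one reason why cosmologists use the Bohm-de Broglie (BdB) interpretation [1,2], in which a field has a definite configuration at each time, guided by the wave functional. The guidance is nonlocal, so "each time" must refer to a foliation of spacetime. Does the evolution along a given foliation exist? And does the resulting field remember which foliation was used?

Pinto-Neto and Santini approached these questions with a hamiltonian formalism. In [3] they classified the gravitational quantum potentials that preserve the Dirac-Teitelboim algebra, which expresses path independence of the evolution [4]. In [5] they proved that the constraints close weakly for any quantum potential, both for gravity and for a parametrized scalar field. They also showed that the free ground state breaks the Dirac-Teitelboim algebra, recovering the known loss of Lorentz invariance of individual events [2].

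The guidance equation for fields on general foliations was studied further in [6,7], and field ontologies are reviewed in [8]. For gravity, the constraint algebra and the modified Einstein equations were developed in [9], where dependence on the lapse is described as generic. A nonlocality argument also shows that, for suitable entangled states, quantum equilibrium cannot hold in all Lorentz frames [10].

Two problems remain. First, weak closure does not produce a trajectory. The guidance relations define a lagrangian submanifold on which the constraints vanish, and the bracket of any two such functions vanishes there. Global existence is known for finitely many particles [11], for lattice jump processes [12], and in Nelson's stochastic mechanics, where free fields have also been treated [13]. We know of no general theorem for the continuum bohmian field. On curved foliations even the Schrödinger evolution need not be unitarily implementable [14]. Second, examples and generic statements leave room for exceptional states, and they do not say how the foliation appears in a single history.

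In the present work we solve both problems for linear scalar fields in Hadamard or finite-energy states. We construct the histories $\Phi$ and prove that almost every one satisfies, in four dimensions,

$$
WF^{-1}(\Phi)=\{\zeta\neq0:\ \zeta_\mu n^\mu=0\}. \tag{1.1}
$$

Here $WF^{-1}$ is the Sobolev wave front set of order $-1$, and $n^\mu$ is the normal to the foliation. The normal at a point can thus be read from one history, in any neighbourhood of that point, without knowing the state.

Section II fixes the hypotheses and recalls a theorem of Ambrosio and Trevisan. Section III proves existence, uniqueness in inertial frames, Eq. (1.1), and path dependence. Section IV treats geometrodynamics, and Section V contains the conclusions. The appendix verifies the hypotheses for the models.

## II. CANONICAL FIELDS ON A FOLIATION

Let $M$ be a globally hyperbolic spacetime of dimension $d+1\ge2$, and set $\hbar=1$. A *foliation* consists of the level sets of a smooth function $t:M\to\mathbb R$ that increases to the future, has timelike gradient, and has Cauchy surfaces as level sets. Following the normal lines, we write $M=\mathbb R\times\Sigma$ and

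$$
ds^2=-N^2dt^2+h_{ij}dx^idx^j,\qquad n=N^{-1}\partial_t,\qquad \lambda\equiv N/\sqrt h . \tag{2.1}
$$

We use the Heisenberg picture, with a unit state vector $\Psi$. Mixed states are included through their GNS vectors. On each leaf there are self-adjoint operators $\hat\phi_t(f)$ and $\hat\pi_t(g)$, where $f$ is a real test density and $g$ a real test function. Complex smearings are defined by linearity. We call the state *canonical* on the foliation if the following conditions hold.

(C1) The maps $f\mapsto e^{i\hat\phi_t(f)}$ and $g\mapsto e^{i\hat\pi_t(g)}$ represent the additive groups, and

$$
e^{i\hat\pi_t(g)}e^{i\hat\phi_t(f)}=e^{i\int fg}\,e^{i\hat\phi_t(f)}e^{i\hat\pi_t(g)} .
$$

(C2) The vectors $\hat\phi_t(f)\Psi$, $\hat\pi_t(g)\Psi$ and $e^{i\hat\phi_t(f)}\Psi$ exist. They are jointly continuous in $t$ and the smearing, for supports in any fixed compact set.

(C3) The equation $\partial_t\hat\phi=\lambda\hat\pi$ holds in the form

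$$
\frac{d}{dt}\langle\Psi,e^{i\hat\phi_t(f)}\Psi\rangle
=\frac i2\Big[\langle\hat\pi_t(\lambda f)\Psi,e^{i\hat\phi_t(f)}\Psi\rangle+\langle\Psi,e^{i\hat\phi_t(f)}\hat\pi_t(\lambda f)\Psi\rangle\Big]. \tag{2.2}
$$

These conditions do not involve the potential, and they contain no product of operators at one point.

We also need the state to resemble a vacuum at short distances. In a chart of $\Sigma$, put $e_\xi=e^{i\xi\cdot x}$ and $\omega_\xi=(h\,h^{ij}\xi_i\xi_j)^{1/2}$. A canonical state is *admissible with exponent* $\delta\in(0,1]$ if, in each chart of some atlas and for $|\xi|\ge1$,

$$
\|\hat\phi_t(ae_\xi)\Psi\|\le C|\xi|^{-1/2}, \tag{2.3}
$$

$$
\big\|[\hat\pi_t(ae_\xi)-i\hat\phi_t(\omega_\xi ae_\xi)]\Psi\big\|\le C|\xi|^{1/2-\delta}. \tag{2.4}
$$

The constant must be uniform for $t$ in compact sets and $a$ in bounded sets of test functions on the chart. Together these bounds give

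$$
\|\hat\pi_t(ae_\xi)\Psi\|\le C|\xi|^{1/2}. \tag{2.5}
$$

### A. A result by Ambrosio and Trevisan

We use the following superposition principle ([15], Theorem 7.1). Let $\nu_t$, $0\le t\le T$, be a weakly continuous family of probability measures on $\mathbb R^\infty$. Let $b^j_t(y)$ be Borel functions with $\int_0^T\!\int|b^j_t|\,d\nu_t\,dt<\infty$ for each $j$. Suppose that

$$
\frac d{dt}\int G\,d\nu_t=\int\sum_j b_t^j\,\partial_jG\,d\nu_t \tag{2.6}
$$

in the sense of distributions, for every bounded $C^1$ function $G$ of finitely many coordinates with bounded gradient. Then there is a random continuous path $y_t$ in $\mathbb R^\infty$, with law $\nu_t$ at each time, such that almost surely

$$
y^j_t=y^j_0+\int_0^tb^j_r(y_r)\,dr\quad\text{for all } j,t. \tag{2.7}
$$

### B. The models

The appendix proves admissibility in three cases.

1. **Hadamard states.** The field obeys $P\hat\phi=0$, where $P=-\Box+q$ and $q$ is a smooth real function on $M$. The state is a regular state of the Weyl algebra whose two-point function exists and is a distribution of Hadamard type [16]. It need not be pure or gaussian. It is admissible on every foliation, with $\delta=1$.

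2. **Finite-energy states.** The field is free, with mass $m>0$, in Minkowski spacetime, and $\Psi$ is any Fock vector with finite mean energy. It is admissible on every foliation, with $\delta=1/2$.

3. **Interacting vacua.** The state is canonical on an inertial foliation, with $\hat\pi=\partial_t\hat\phi$. Its two-point function has the Källén-Lehmann form with masses $m\ge m_0>0$. It is admissible on that foliation, with $\delta=1/2$. In this case (C1)–(C3) are assumptions.

## III. FIELD THEORY ON A FOLIATION IN THE BOHM-DE BROGLIE INTERPRETATION

By Minlos' theorem, $\langle\Psi,e^{i\hat\phi_t(f)}\Psi\rangle$ is the characteristic functional of a probability measure $\mu_t$ on $\mathcal D'(\Sigma)$. This is the Born measure. The map $J_tG=G(\hat\phi_t)\Psi$ is an isometry from $L^2(\mu_t)$ into the Hilbert space. For real $g$ we define the bohmian momentum by

$$
p_t(g)=\mathrm{Re}\,J_t^*\hat\pi_t(g)\Psi\ \in L^2(\mu_t), \tag{3.1}
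$$

and we extend it linearly to complex $g$. For real $g$ we have $\|p_t(g)\|\le\|\hat\pi_t(g)\Psi\|$.

When the state has a wave functional $Ae^{iS}$, the map $J_t^*$ is division by that functional. Then (3.1) is the usual $\int g\,\delta S/\delta\phi$. Equation (3.1) is the familiar expression of the momentum as a local expectation value or weak value [2,17].

By (C2) and the Riesz theorem in $L^2(dt\,d\mu_t)$, we may take $p_t(\lambda f)[\phi]$ jointly measurable in $(t,\phi)$. A *bohmian ensemble* is a random weakly continuous path $\Phi_t\in\mathcal D'(\Sigma)$, $t\in\mathbb R$, with two properties. Each $\Phi_t$ has law $\mu_t$, and for each $f$, almost surely,

$$
\Phi_t(f)=\Phi_0(f)+\int_0^tp_r(\lambda f)[\Phi_r]\,dr\quad\text{for all }t. \tag{3.2}
$$

By Fubini's theorem, (3.2) does not depend on the version chosen for $p$. Each path defines a distribution $\Phi$ on $M$, which we call a history. We first show that the theory is consistent in the sense of having solutions.

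**A.** *Every canonical state has a bohmian ensemble.*

Take a locally finite partition of unity on $\Sigma$, subordinate to coordinate cubes, and expand each piece of $f$ in a Fourier series. This gives

$$
f=\sum_j\alpha_j(f)f_j ,
$$

where each $f_j$ is a cutoff for one cube times a sine or cosine with wave vector $l_j$. Only finitely many cubes contribute, and $\alpha_j(f)$ decreases faster than any power of $|l_j|$. The map $\iota(\phi)=(\phi(f_j))_j$ is a Borel injection into $\mathbb R^\infty$, inverted by $y\mapsto\sum_j\alpha_j(\cdot)y^j$. Put $\nu_t=\iota_*\mu_t$, and put $b^j_t=p_t(\lambda f_j)\circ\iota^{-1}$ on the image of $\iota$ and zero elsewhere.

With the definition (3.1), Eq. (2.2) reads

$$
\frac d{dt}\int e^{i\phi(f)}d\mu_t=i\int p_t(\lambda f)\,e^{i\phi(f)}d\mu_t . \tag{3.3}
$$

Taking $f$ to be a finite combination of the $f_j$ gives (2.6) for exponentials. Fourier superposition and bounded approximation extend it to all the required $G$. Weak continuity and integrability follow from (C2). We therefore obtain paths (2.7) on each interval between consecutive integers, and we join them by conditioning on their common endpoints.

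It remains to see that these paths are distributions. For a compact interval $I\ni0$,

$$
\mathbb E\sup_{t\in I}|y^j_t|\le\|\hat\phi_0(f_j)\Psi\|+\int_I\|\hat\pi_t(\lambda f_j)\Psi\|\,dt .
$$

The right side is a continuous seminorm of $f_j$, so on each cube it grows at most polynomially in $l_j$. Summing against a large negative power of $1+|l_j|$ shows that $\sup_I|y^j_t|$ is almost surely polynomially bounded too. Hence $\Phi_t(f)=\sum_j\alpha_j(f)y^j_t$ is a continuous path of distributions with laws $\mu_t$. Finally, $\sum_j\alpha_j(f)p_t(\lambda f_j)$ converges to $p_t(\lambda f)$ in $L^2(dt\,d\mu_t)$ over $I$, so (2.7) implies (3.2). This proves A.

The construction does not show that the initial field determines the history. We can prove this in the flat setting of [5]. Let $H$ be the free hamiltonian of an inertial frame, with $m>0$, and let $\mathcal N$ be the number operator.

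**B.** *Let $\Psi=e^{-\epsilon\mathcal N}\Xi$, with $\epsilon>0$ and $\Xi\in D(H)$. On the inertial foliation the bohmian ensemble is unique in law, and the history is almost surely a function of $\Phi_0$.*

These states form a dense Poincaré invariant set, which contains all states of bounded energy.

Write Fock space as $L^2(\gamma)$, where $\gamma$ is the vacuum Born measure. We use standard facts of gaussian analysis [18]. The Cameron-Martin space $\mathcal C$ has norm $|z|_{\mathcal C}^2=2\int z\,\omega z$, where $\omega=(m^2-\Delta)^{1/2}$. Put $F_t=e^{-itH}\Psi$ and $\Xi_t=e^{-itH}\Xi$, and write $\nabla=\delta/\delta\phi$. Then $\mu_t=|F_t|^2\gamma$, and the velocity is $v_t=\mathrm{Im}(\nabla F_t/F_t)$. Since $\nabla$ is $\sqrt{2\omega}$ times the annihilation operator,

$$
\int\|\nabla F\|_{L^2}^2\,d\gamma=2\langle F,HF\rangle,\qquad
\int|\nabla F|_{\mathcal C}^2\,d\gamma\le4\|HF\|^2 . \tag{3.4}
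$$

In any ensemble it follows that $\mathbb E|v_t(\Phi_t)|_{\mathcal C}^2\le4\|H\Psi\|^2$. Thus $\Phi_t=\Phi_0+z_t$, where $z_t$ is locally absolutely continuous in $\mathcal C$ and

$$
\dot z_t=v_t(\Phi_0+z_t),\qquad z_0=0 . \tag{3.5}
$$

For a function $G$, set $G^\phi(\psi)=G(e^{-\epsilon}\phi+\sqrt{1-e^{-2\epsilon}}\,\psi)$. Choose jointly measurable versions with $\Xi_t=\Xi_0+\int_0^t\dot\Xi_r\,dr$. Define $F_t$ and $\nabla F_t$ pointwise by Mehler's formula. The Cameron-Martin theorem gives

$$
F_t(\phi+z)=\int\Xi_t^\phi\,D_z\,d\gamma,\qquad
\nabla F_t(\phi+z)=e^{-\epsilon}\int(\nabla\Xi_t)^\phi\,D_z\,d\gamma . \tag{3.6}
$$

Here $D_z$ is the density of $\gamma$ translated by $z/\sqrt{e^{2\epsilon}-1}$. The map $z\mapsto D_z\in L^2(\gamma)$ is smooth, with derivative bounded on bounded sets.

By Fubini's theorem and (3.4), almost every $\phi$ has two properties. The curve $t\mapsto\Xi^\phi_t\in L^2(\gamma)$ is locally absolutely continuous, and $t\mapsto(\nabla\Xi_t)^\phi\in L^2(\gamma;\mathcal C\otimes\mathbb C)$ is locally square integrable. For such $\phi$, Eq. (3.6) shows that $F_t(\phi+z)$ is continuous in $(t,z)$. Away from its zeros, $v_t(\phi+z)$ is locally Lipschitz in $z$, with a constant integrable in time. By Gronwall's inequality, (3.5) has at most one solution that avoids the zeros.

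To exclude the zeros we use the logarithmic estimate of Teufel and Tumulka [11]. By (3.6), $Z(t)=F_t(\Phi_t)$ is almost surely locally absolutely continuous. Gaussian integration by parts identifies the $z$ derivative of $F_t$ with $\nabla F_t$ almost everywhere. Since $\mu_t\ll\gamma$, we have $\dot Z=-iHF_t+\int v_t\nabla F_t$, evaluated at $\Phi_t$, for almost every $t$. Therefore

$$
\mathbb E\int_I|\dot Z/Z|\,dt\le|I|\,\big(\|H\Psi\|+2\langle\Psi,H\Psi\rangle\big)<\infty . \tag{3.7}
$$

Almost surely $Z(0)\neq0$, so $\log|Z|$ stays finite on every compact interval. Every ensemble thus follows the unique solution of (3.5) that avoids the zeros. This proves B.

We return to a general foliation and an admissible state, and ask what a single history looks like. The answer comes from two inequalities.

The first says that short waves move slowly. For real $f$, the function $J_t^*\hat\phi_t(f)\Psi=\phi(f)$ is real. Hence, for any real $f$ and $g$,

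$$
p_t(g)=\mathrm{Re}\,J_t^*[\hat\pi_t(g)-i\hat\phi_t(f)]\Psi .
$$

Take $a$ real, $g=a\cos\xi\cdot x$ or $g=a\sin\xi\cdot x$, and $f=\omega_\xi g$. Since $\omega_\xi=\omega_{-\xi}$, Eq. (2.4) gives

$$
\|p_t(ae_\xi)\|_{L^2(\mu_t)}\le C|\xi|^{1/2-\delta}. \tag{3.8}
$$

The second says that short waves are rarely small. For a smooth bounded $G$ with bounded derivative, (C1) gives

$$
\big\langle e^{-is\hat\pi_t(g)}\Psi,\,G(\hat\phi_t(f))\,e^{-is\hat\pi_t(g)}\Psi\big\rangle
=\int G\Big(\phi(f)+s\!\int\! fg\Big)d\mu_t .
$$

Differentiation at $s=0$ yields $|\int fg|\,|\int G'(\phi(f))\,d\mu_t|\le2\|G\|_\infty\|\hat\pi_t(g)\Psi\|$. Take $G$ odd, with $G'$ decreasing to the indicator of $[-r,r]$. We obtain a form of the uncertainty relation,

$$
\mu_t\{|\phi(f)|\le r\}\le\frac{2r\,\|\hat\pi_t(g)\Psi\|}{|\int fg|}. \tag{3.9}
$$

Now choose $f=g=a\cos\xi\cdot x$, with $a$ real and not identically zero. Then $\int fg\to\frac12\int a^2$ as $|\xi|\to\infty$. By (2.5), there is a $k_0\ge1$ such that

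$$
\mu_t\{|\phi(ae_\xi)|\le\varepsilon|\xi|^{-1/2}\}\le C\varepsilon
\qquad(|\xi|\ge k_0,\ \varepsilon>0), \tag{3.10}
$$

uniformly for $t$ in compact sets.

We recall the Sobolev wave front set [19]. Write $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. A nonzero covector at a point lies outside $WF^s(\Phi)$ if

$$
\int_\Gamma\langle\zeta\rangle^{2s}\,|\widehat{u\Phi}(\zeta)|^2\,d\zeta<\infty \tag{3.11}
$$

for some cutoff $u$ that is nonzero at the point and some open cone $\Gamma$ containing the covector. Finiteness persists when $u$ is multiplied by a smooth function and $\Gamma$ is replaced by a closed subcone. Countably many cutoffs and cones therefore suffice. The set $WF^s$ is independent of coordinates and increases with $s$. Our main result is the following.

**C.** *Let the state be admissible with exponent $\delta$, and let $s_0=(1-d)/2$. In every bohmian ensemble, almost surely,*

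$$
WF^s(\Phi)=\{\zeta\in T^*M\setminus0:\ \zeta_\mu n^\mu=0\}\qquad\text{for all } s\in[s_0,s_0+\delta). \tag{3.12}
$$

In the coordinates (2.1), write $\zeta=(\tau,\xi)$. The right side of (3.12) is the set $\tau=0$. Take a nonzero real cutoff $u=\chi(t)a(x)$. Then $\widehat{u\Phi}(\tau,\xi)$ is the Fourier transform in time of

$$
Y_\xi(t)=\chi(t)\,\Phi_t(ae_{-\xi}).
$$

The guidance equation gives $\dot Y_\xi=\dot\chi\,\Phi_t(ae_{-\xi})+\chi\,p_t(\lambda ae_{-\xi})$. Plancherel's theorem, (2.3) and (3.8) imply

$$
\mathbb E\int(1+\tau^2)\,|\widehat{u\Phi}(\tau,\xi)|^2\,d\tau\le C\langle\xi\rangle^{1-2\delta}. \tag{3.13}
$$

For $|\xi|\le1$ this bound follows from (C2).

Fix $c>0$ and $s<s_0+\delta$, so that $s<1$. Where $|\tau|\ge c|\xi|$ we have $\langle\zeta\rangle^{2s}\le C(1+\tau^2)\langle\xi\rangle^{2s-2}$. Thus

$$
\mathbb E\int_{|\tau|\ge c|\xi|}\langle\zeta\rangle^{2s}|\widehat{u\Phi}|^2\,d\zeta
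\le C\int\langle\xi\rangle^{2s-1-2\delta}\,d^d\xi<\infty . \tag{3.14}
$$

Using countably many $u$, $c$ and $s$, we conclude that almost surely $WF^s(\Phi)\subset\{\tau=0\}$ for all $s<s_0+\delta$.

For the opposite inclusion, take a nonempty open cone $\Gamma_0\subset\mathbb R^d$ and consider

$$
X=\int_{\xi\in\Gamma_0,\ |\xi|\ge k_0}|\xi|^{1-d}\int|Y_\xi(t)|^2\,dt\,d^d\xi .
$$

Suppose that the event $\mathcal E=\{X\le L\}$ has probability $\alpha>0$ for some finite $L$. Apply (3.10) with $\varepsilon=\alpha/2C$. For every relevant $t$ and $\xi$,

$$
\mathbb E\big[1_{\mathcal E}\,|\Phi_t(ae_{-\xi})|^2\big]\ge\tfrac12\alpha\varepsilon^2|\xi|^{-1}.
$$

Integration gives

$$
L\ge\mathbb E[1_{\mathcal E}X]\ge\tfrac12\alpha\varepsilon^2\int\chi^2dt\int_{\xi\in\Gamma_0,\ |\xi|\ge k_0}|\xi|^{-d}\,d^d\xi=\infty ,
$$

which is a contradiction. So $X=\infty$ almost surely.

By Plancherel's theorem, $2\pi X$ is the integral of $|\xi|^{1-d}|\widehat{u\Phi}|^2$ over the same $\xi$ and all $\tau$. By (3.13), the part with $|\tau|\ge c|\xi|$ has expectation at most $C\int_{|\xi|\ge k_0}|\xi|^{-d-2\delta}d^d\xi<\infty$. The divergence therefore comes from the cone $\{\xi\in\Gamma_0,\ |\tau|<c|\xi|\}$. There $|\xi|^{1-d}$ is comparable to $\langle\zeta\rangle^{2s_0}$, so (3.11) fails at $s=s_0$.

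Almost surely this happens simultaneously for a countable family of arbitrarily small cutoffs and cones. Every nonzero covector with $\tau=0$, at every point, then lies in $WF^{s_0}(\Phi)$. This proves C.

Three consequences follow.

*Ensembles for different foliations are mutually singular.* Suppose the normals $n$ and $n'$ differ at a point, and choose a covector $\zeta$ there that annihilates $n$ but not $n'$. The event $\zeta\in WF^{s_0}(\Phi)$ is measurable and depends only on $\Phi$ near that point. It has probability one for the first foliation and zero for the second, even if the two admissible states differ.

*Lorentz invariance of individual events fails in every admissible state.* Take a Poincaré transformation that does not preserve the foliation. It maps almost every history to one that violates (3.12), whereas almost all histories of every admissible state on that foliation satisfy it. Averaging over states and foliations does not restore invariance. By (3.12), the normal at the origin is a measurable covariant function of $\Phi$. An invariant mixture would give an invariant probability measure on the unit timelike hyperboloid, and there is none.

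*The history is nowhere a classical linear wave.* If $P\Phi$ were smooth on an open set, the wave front set there would be null. The covectors in (3.12) are spacelike.

We now turn to path independence in the sense of Teitelboim [4]. Let two foliations share an initial leaf $\Sigma_0$ and a final leaf $\Sigma_1$, labelled $t=0$ and $t=1$ in both. Their normal lines define diffeomorphisms $\sigma,\sigma':\Sigma_1\to\Sigma_0$. Statement C compares the histories between these leaves. We can also compare the final configurations.

**D.** *Let the state be Hadamard, and suppose $\sigma\neq\sigma'$. Let $\Phi$ and $\Phi'$ be bohmian ensembles for the two foliations, coupled in any way such that $\Phi_0=\Phi'_0$. Then $\Phi_1\neq\Phi'_1$ almost surely.*

For Hadamard states, the appendix sharpens (3.8). With $\xi=k\eta$ and $|\eta|=1$,

$$
\big\|p_t(\lambda ae_\xi)-\phi(\beta ae_\xi)\big\|_{L^2(\mu_t)}\le Ck^{-3/2}, \tag{3.15}
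$$

where $\beta(t,x,\eta)$ is real and smooth.

Choose a chart on $\Sigma_1$ so small that its images under $\sigma$ and $\sigma'$ are disjoint. Carry it along each family of normal lines. Fix $\eta$ and a nonzero real $a$, and put $a_t=a\exp\int_t^1\beta\,dt'$. The expansion used in A extends (3.2) to smearings that depend on time. Since $\dot a_t=-\beta a_t$, Eq. (3.15) gives

$$
\frac d{dt}\Phi_t(a_te_\xi)=O(k^{-3/2})
$$

in the $L^2$ norm of the ensemble. Integrate and take real parts, for both foliations. With $f=a\cos\xi\cdot x$ we find

$$
\Phi_1(f)-\Phi_1'(f)=\Phi_0(f_0-f_0')+r_k,\qquad\mathbb E\,r_k^2\le Ck^{-3}. \tag{3.16}
$$

Here $f_0=a_0\cos\xi\cdot x$ and its counterpart $f_0'$ have disjoint supports.

Apply (3.9) with $g=a_0\cos\xi\cdot x$ and $r=1/k$, and apply Chebyshev's inequality to $r_k$. Then

$$
\mathbb P(\Phi_1=\Phi_1')\le\mathbb P\big(|\Phi_0(f_0-f'_0)|\le k^{-1}\big)+\mathbb P\big(|r_k|>k^{-1}\big)\le Ck^{-1/2}+Ck^{-1}.
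$$

Letting $k\to\infty$ proves D.

The derivation identifies the obstruction. Short waves are carried along the normal lines, with only a change of amplitude. Two infinitesimal deformations with lapses $N_1$ and $N_2$, made in opposite orders, displace these lines by $\pm h^{ij}(N_1\partial_jN_2-N_2\partial_jN_1)$ [4]. This is the vector field in the Dirac-Teitelboim bracket. A classical solution is unaffected by the displacement, whereas the fine structure of the bohmian field follows it.

## IV. QUANTUM GEOMETRODYNAMICS

For the Wheeler-DeWitt equation no Born measure is available, so the preceding method does not apply. An elementary argument still restricts individual trajectories.

As in [3,5], consider gravity in four dimensions, minimally coupled to a scalar field with potential $U$. On each leaf, a bohmian trajectory satisfies

$$
\mathcal H_i=0,\qquad\mathcal H+Q=0, \tag{4.1}
$$

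where $\mathcal H$ and $\mathcal H_i$ are the classical constraints. Factor ordering and regularization affect only the quantum potential $Q$. The classification in [3] requires the Dirac-Teitelboim algebra as an identity on phase space. Here we assume something about one spacetime only.

**E.** *Suppose a smooth lorentzian spacetime with a smooth scalar field is a bohmian trajectory for four foliations, whose normals are linearly independent on an open set. On that set there is a single function $W$ such that $Q=\sqrt h\,W$ for all four foliations, and*

$$
G_{\mu\nu}+\Lambda g_{\mu\nu}=\frac\kappa2\,(T_{\mu\nu}-Wg_{\mu\nu}),\qquad\kappa=16\pi G. \tag{4.2}
$$

*Where $d\phi\neq0$, $W$ is locally a function of $\phi$, and the fields solve the classical equations with potential $U+W$. In pure gravity $W$ is locally constant.*

We adapt the familiar argument that recovers Einstein's equations from their constraints. Put

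$$
E_{\mu\nu}=\frac2\kappa(G_{\mu\nu}+\Lambda g_{\mu\nu})-T_{\mu\nu},
$$

where $T_{\mu\nu}$ is the classical stress tensor. On a leaf with tangent vectors $X_i^\mu$, the Gauss-Codazzi equations give

$$
\mathcal H=-\sqrt h\,E_{\mu\nu}n^\mu n^\nu,\qquad\mathcal H_i=-\sqrt h\,E_{\mu\nu}n^\mu X^\nu_i .
$$

By (4.1), each normal $n_A$, $A=1,\dots,4$, is an eigenvector of $E^\mu{}_\nu$ with eigenvalue $-W_A=-Q_A/\sqrt{h_A}$. Symmetry of $E_{\mu\nu}$ gives $(W_A-W_B)\,n_A\cdot n_B=0$. Timelike vectors are never orthogonal, so the four eigenvalues agree. The normals form a basis, so $E_{\mu\nu}=-Wg_{\mu\nu}$, which is (4.2).

The contracted Bianchi identity now yields

$$
\partial_\nu W=(\Box\phi-U')\,\partial_\nu\phi . \tag{4.3}
$$

Where $d\phi\ne0$, it follows that locally $W=W(\phi)$ and $\Box\phi=U'+W'$. Without the scalar field, $dW=0$. This proves E.

In particular, a smooth bohmian trajectory of pure gravity that is independent of the slicing is an Einstein space.

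## V. CONCLUSIONS

We have passed from weak closure of the bohmian constraints to the existence of field histories, for all Hadamard states and all Cauchy foliations. We have also shown that the breaking of Lorentz invariance found in [5] for the ground state has no exceptions among admissible states. Almost every history records the normal to its foliation at every point, in the form (3.12), which is the same for all these states.

This does not change the statistical predictions on the leaves, which remain those of the Born rule. Reading the normal from (3.12) requires the undisturbed field at arbitrarily short distances throughout a time interval. We do not claim that an experiment can supply this information.

Uniqueness has been proved only in the setting of B. Statements C and D do not need it, since they hold for every ensemble. The interacting case assumes canonical fields at sharp time, which excludes infinite field-strength renormalization. For gravity, E restricts smooth trajectories but does not establish their existence.

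## APPENDIX: COMPUTING THE SHORT-DISTANCE BOUNDS

Consider first a linear field. For a solution of $Pw=0$ with compactly supported Cauchy data, the operator

$$
R(w)=\hat\pi_t(w)-\hat\phi_t(\lambda^{-1}\partial_tw) \tag{A1}
$$

is independent of $t$. Up to sign, it is the spacetime field smeared with $P(\chi w)$, where $\chi(t)$ rises from $0$ to $1$ in a thin slab. In models 1 and 2, $\|R(w)\Psi\|$ is therefore a continuous seminorm of the Cauchy data. The Weyl relations give (C1). Together with $\|(e^{iR(w)}-1)\Psi\|\le\|R(w)\Psi\|$ for real $w$, they also give (C2).

For (C3), let $w_t$ be the solution with $R(w_t)=\hat\phi_t(f)$. Its derivative with respect to the label $t$ satisfies $R(dw_t/dt)=\hat\pi_t(\lambda f)$. With $\Delta w=w_{t+\epsilon}-w_t$, the Weyl relations give

$$
e^{iR(w_{t+\epsilon})}=e^{iR(\Delta w)/2}\,e^{iR(w_t)}\,e^{iR(\Delta w)/2}.
$$

Since $\Delta w=\epsilon\,dw_t/dt+O(\epsilon^2)$, we have $e^{\pm iR(\Delta w)/2}\Psi=\Psi\pm\frac{i\epsilon}2\hat\pi_t(\lambda f)\Psi+o(\epsilon)$. This yields (2.2).

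The bounds (2.3) and (2.4) reflect the known structure of Hadamard Cauchy data [19,20]. We derive them by geometrical optics. Fix a time $t_0$ and any chart, and write $\xi=k\eta$ with $|\eta|=1$. In a thin slab, near the support of $a$, solve

$$
\partial_t\theta=N(h^{ij}\partial_i\theta\,\partial_j\theta)^{1/2},\qquad\theta(t_0,x)=\eta\cdot x .
$$

Solve the transport equations for $e^{ik\theta}\sum_{j\le K}k^{-j}A_j$, with $A_0=a$ and all other $A_j=0$ at $t_0$. Let $w$ be the exact solution with the same Cauchy data. For $K$ large, the error in the slab is $O(k^{-2})$ in any prescribed $C^r$ norm. Let $w'$ be the solution built in the same way from $(\bar a,-\xi)$, with phase $\theta'$. At $t_0$,

$$
\begin{aligned}
R(w)&=\hat\pi(ae_\xi)-\hat\phi\big((i\omega_\xi a+b)e_\xi\big),\\
R(\bar w')&=\hat\pi(ae_\xi)-\hat\phi\big((-i\omega_\xi a+\bar b')e_\xi\big).
\end{aligned} \tag{A2}
$$

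Here $b=\lambda^{-1}\sum_jk^{-j}\partial_tA_j$ and its counterpart $b'$ stay in bounded sets of test functions. All estimates are uniform in $\eta$, for $t_0$ in compact sets and $a$ in bounded sets.

Up to the error just described, $P(\chi w)=e^{ik\theta}B_k$, with $B_k/k$ in a bounded set of test functions. The Hadamard condition [16] confines the wave front set of the two-point function to one frequency orientation. For $\partial_t\theta>0$, the characterization of wave front sets by oscillatory test functions ([21], Sec. 1.3) gives $\|\hat\phi(e^{ik\theta}B_k)\Psi\|=O(k^{-\infty})$. Hence, in model 1,

$$
\|R(w)\Psi\|+\|R(w')\Psi\|=O(k^{-2}). \tag{A3}
$$

In model 2, split $\hat\phi(e^{ik\theta}B_k)=\mathsf a(u)+\mathsf a^*(u')$ into annihilation and creation parts. The vacuum is Hadamard, so $\|u'\|=O(k^{-\infty})$. The commutation relations and (A2) then give $\|u\|^2=O(k)$. Since $d\theta\neq0$, integration by parts shows that $u$ is $O(k^{-\infty})$ at momenta below $ck$, for some $c>0$. Thus $\|\omega^{-1/2}u\|=O(1)$. We now use

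$$
\|\mathsf a(u)\Psi\|\le\|\omega^{-1/2}u\|\,\|H^{1/2}\Psi\|,\qquad
\|\mathsf a^*(u')\Psi\|\le\|u'\|\,\|(\mathcal N+1)^{1/2}\Psi\|,
$$

together with $\mathcal N\le H/m$. These give (A3) with $O(1)$ on the right side.

In both models, the commutation relations give $\|R(\bar w')\Psi\|^2=\|R(w')\Psi\|^2+O(k)$. Subtracting the two lines of (A2), we obtain

$$
\big\|\hat\phi\big((2i\omega_\xi a+b-\bar b')e_\xi\big)\Psi\big\|=O(k^{1/2}). \tag{A4}
$$

Any bounded family of amplitudes can be written as $2ik^{-1}\omega_\xi a$, with $a$ in another bounded family. Suppose the left side of (2.3) is $O(k^r)$ for all bounded families. Then (A4) improves this to $O(k^{-1/2}+k^{r-1})$. Some such $r$ exists by (C2), so finitely many steps prove (2.3).

The first line of (A2) now bounds the left side of (2.4) by $\|R(w)\Psi\|+O(k^{-1/2})$. This gives $\delta=1$ in model 1 and $\delta=1/2$ in model 2.

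To obtain (3.15), average $J^*R(w)\Psi$ with the complex conjugate of $J^*R(w')\Psi$. The terms containing $\omega_\xi$ cancel, and (A3) leaves

$$
p(ae_\xi)=\tfrac12\,\phi\big((b+\bar b')e_\xi\big)+O(k^{-2})
$$

in $L^2(\mu_{t_0})$. At $t_0$, the first transport equation reads

$$
\partial_tA_0=\frac N{|\eta|_h}\Big(h^{ij}\eta_i\partial_ja+\tfrac12a\,\Box\theta\Big),\qquad|\eta|_h^2=h^{ij}\eta_i\eta_j .
$$

The term in $\partial_ja$ is odd in $\eta$, so it cancels in $b+\bar b'$. Therefore

$$
\tfrac12(b+\bar b')=\lambda^{-1}\beta a+O(k^{-1}),\qquad
\beta=\frac{N\,\Box(\theta+\theta')}{4|\eta|_h}\bigg|_{t_0}. \tag{A5}
$$

Replacing $a$ by $\lambda a$, and applying (2.3) to the remainder, proves (3.15).

Finally, consider model 3 in cartesian coordinates. Let $\rho$ be the Källén-Lehmann measure, and put $\omega_m=(\ell^2+m^2)^{1/2}$ at spatial momentum $\ell$. The existence of $\hat\pi_t(g)\Psi$ implies $\int m\,d\rho<\infty$, and hence also $\int d\rho<\infty$. With the unitary Fourier transform, the squares of the left sides of (2.3) and (2.4) are

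$$
\int d\rho(m)\int\frac{|\hat a(\ell-\xi)|^2}{2\omega_m}\,d^d\ell,\qquad
\int d\rho(m)\int\frac{(\omega_m-|\xi|)^2}{2\omega_m}\,|\hat a(\ell-\xi)|^2\,d^d\ell .
$$

The first is $O(|\xi|^{-1})$, because $\hat a$ decreases rapidly and $m\ge m_0$. In the second,

$$
\frac{(\omega_m-|\xi|)^2}{2\omega_m}\le\frac{(m+|\ell-\xi|)^2}{2m}\le m+\frac{|\ell-\xi|^2}{m_0},
$$

so the integral is bounded uniformly in $\xi$. This is admissibility with $\delta=1/2$.

## REFERENCES

[1] D. Bohm, Phys. Rev. **85**, 166 and 180 (1952).

[2] D. Bohm, B. J. Hiley and P. N. Kaloyerou, Phys. Rep. **144**, 321 (1987); P. R. Holland, *The Quantum Theory of Motion* (Cambridge University Press, 1993).

[3] N. Pinto-Neto and E. S. Santini, Phys. Rev. D **59**, 123517 (1999), gr-qc/9811067.

[4] C. Teitelboim, Ann. Phys. (N.Y.) **79**, 542 (1973).

[5] N. Pinto-Neto and E. S. Santini, "The consistency of causal quantum geometrodynamics and quantum field theory," Gen. Rel. Grav. **34**, 505 (2002).

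[6] G. Horton and C. Dewdney, "A relativistically covariant version of Bohm's quantum field theory for the scalar field," quant-ph/0407089.

[7] D. Dürr, S. Goldstein, T. Norsen, W. Struyve and N. Zanghì, "Can Bohmian mechanics be made relativistic?," arXiv:1307.1714.

[8] W. Struyve, "Pilot-wave theory and quantum fields," arXiv:0707.3685.

[9] A. Shojai and F. Shojai, gr-qc/0311076; N. Pinto-Neto and W. Struyve, arXiv:1801.03353; D. Dürr and W. Struyve, arXiv:2003.03839.

[10] K. Berndl, D. Dürr, S. Goldstein and N. Zanghì, Phys. Rev. A **53**, 2062 (1996).

[11] K. Berndl, D. Dürr, S. Goldstein, G. Peruzzi and N. Zanghì, quant-ph/9503013; S. Teufel and R. Tumulka, math-ph/0406030.

[12] R. Tumulka and H.-O. Georgii, "Some jump processes in quantum field theory," math/0312326.

[13] E. A. Carlen, Commun. Math. Phys. **94**, 293 (1984); "The stochastic mechanics of free scalar fields," in Lecture Notes in Mathematics **1325** (Springer, 1988).

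[14] C. G. Torre and M. Varadarajan, Class. Quantum Grav. **16**, 2651 (1999).

[15] L. Ambrosio and D. Trevisan, Anal. PDE **7**, 1179 (2014), arXiv:1402.4788.

[16] M. J. Radzikowski, Commun. Math. Phys. **179**, 529 (1996).

[17] H. M. Wiseman, New J. Phys. **9**, 165 (2007).

[18] V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, 1998).

[19] W. Junker and E. Schrohe, Ann. Henri Poincaré **3**, 1113 (2002).

[20] C. Gérard and M. Wrochna, Commun. Math. Phys. **325**, 713 (2014).

[21] J. J. Duistermaat, *Fourier Integral Operators* (Birkhäuser, 1996).
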